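\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\diam}{diam}

\title{On Little Julia Sets\\ and the Shrinking of Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A theorem of Schleicher says that renormalization, and more general surgery
along rational ray pairs, does not change whether a unicritical Julia set has
trivial fibers. We give a simpler proof under the same hypotheses. Instead of
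separating points by rays, we fix one puzzle and show that the sectors between
its rays shrink, using Montel's theorem and Schwarz reflection. The argument
does not distinguish between types of Fatou components, and Siegel disks need
no attention. We end with a brief derivation of the companion statement for
tuning of Multibrot sets.
\end{abstract}

\section{Introduction}

Let $K$ be the connected filled-in Julia set of a polynomial $z^d+c$.
Renormalization and the surgery of Branner and Douady \cite{BD} both select a
``little Julia set'' $K'\subset K$. It contains the critical value and carries
a map which is made of iterates of the polynomial and is topologically
conjugate to another unicritical polynomial on its filled-in Julia set $K_1$.
Schleicher \cite[Theorem~4.3]{S3} showed that $K$ has trivial fibers exactly
when $K_1$ does. The conjugacy need not extend to a neighborhood or respect
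cyclic orders. Our purpose is to simplify the proof of this theorem.

The difficult direction leads from $K_1$ to $K$. In \cite{S3}, the separation
lines of $K_1$ are rebuilt one at a time in the plane of $K$. This requires
knowing that cut points of $K'$ also cut $K$, which is a delicate matter
(compare Blokh, Oversteegen and Timorin \cite{BOT}). It also requires a theorem
on fibers of periodic points and, if there is a Siegel disk, the construction
of a ray landing at the critical value. Dezotti and Roesch
\cite[Section~1.2]{DR} prove an analogous result for a family with a
superattracting fixed point. They distinguish cases according to the
$\alpha$-fixed point of the renormalization and invoke Yoccoz' theorem.

None of these ingredients is used here. The idea is to open up $K'$ by its
Riemann map. If $K'$ is locally connected, inverse branches of the dynamics
can be reflected across the unit circle, and Montel's theorem then applies as
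if $K'$ were not there.

Section~\ref{SecFibers} recalls the definitions. Section~\ref{SecPuzzle}
contains the main argument, which assumes only classical facts from \cite{M1}
and allows any number of critical points. In Section~\ref{SecJulia} we deduce
Schleicher's theorem and its corollary on renormalization.
Section~\ref{SecPara} is independent of the others; it obtains the statement
for parameter space from the same known facts as \cite{S3}.

Several tools are borrowed. Puzzles are due to Branner, Hubbard and Yoccoz.
Pulling pieces back univalently and waiting for an orbit to leave a repelling
cycle are familiar devices in that theory; see \cite{M2}. Reflection in the
uniformizing circle comes from the external maps of Douady and Hubbard
\cite{DH2}, and the shrinking of inverse branches goes back to Fatou. The
distinction between orbits which fall into $K'$ and orbits which do not is
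already made in \cite{S3}.

\section{Fibers and Little Julia Sets}
\label{SecFibers}

Throughout, $p$ is a monic polynomial of degree $d\ge2$ with connected
filled-in Julia set $K$, Julia set $J=\partial K$ and Green's function $G$.
We write $p^k$ for its iterates. A \emph{ray pair} consists of two dynamic
rays together with their common landing point.

Fix a countable set of rays which land. A \emph{separation line} is a ray
pair from this set, or two of its rays joined by a simple curve through the
interior of $K$. The \emph{fiber} of $z\in K$ is the component containing $z$
of the set of points of $K$ which no such line separates from $z$. It is
\emph{trivial} if it equals $\{z\}$. As in \cite{S3}, we pass between fibers
and local connectivity by the following result
\cite[Propositions~2.9 and 3.6]{S1}. It concerns a single polynomial, and we
use it only to state our conclusions in terms of fibers.

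\begin{theorem}[Fibers Versus Local Connectivity]
\label{ThmDict}
If all fibers of $K$ are trivial for some choice of rays, then $K$ is locally
connected. If $p$ is unicritical and $K$ is locally connected, then all fibers
are trivial for the \emph{standard choice}: the rational rays and, in case of
a Siegel disk, the grand orbits of the rays landing at the critical value.
\end{theorem}

The next definition is the setting of \cite[Proposition~4.2]{S3}. That of
\cite[Proposition~4.1]{S3} is the case $s=1$.

\begin{definition}[Little Julia Set]
\label{DefLittle}
Take finitely many rational ray pairs whose landing points eventually map to
repelling cycles. Let $U_1,\dots,U_s$ be some of their complementary components,
and put $Y=K\cap\bigcup_j\ovl{U_j}$. Let $n_1,\dots,n_s$ be positive integers
such that the formulas $\tilde p=p^{n_j}$ on $K\cap\ovl{U_j}$ agree on overlaps.
The \emph{little Julia set} $K'$ is the set of points whose orbit under
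$\tilde p\colon Y\to K$ stays in $Y$.
\end{definition}

\section{Puzzles and Shrinking Sectors}
\label{SecPuzzle}

In this section, $K'$ is a little Julia set. We assume that it is a
non-degenerate full continuum which contains a repelling periodic point and
all critical values of $p$.

Let $\Sigma\subset J$ be a finite forward invariant set whose cycles are
repelling; its points are called \emph{corners}. Each corner receives a finite
and positive number of rays \cite[\S18]{M1}. Let $\Gamma$ be the union of
$\Sigma$ and \emph{all} these rays (there will be at least two), and put
\[
X_k=\{G<d^{-k}\}\sm p^{-k}(\Gamma).
\]
The components of $X_k$ are the \emph{pieces} of depth $k$, and those of
$X_k\sm K$ are the \emph{sectors} of depth $k$. Pieces are simply connected.
The map $p$ lowers positive depths by one; it is proper on pieces and
conformal on sectors. A sector is a rectangle in B\"ottcher coordinates.
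Outside $K$, it is bounded by three \emph{sides}: an equipotential arc and two
ray tails.

A \emph{nest} $\Delta$ is a decreasing sequence of sectors $\Delta_k$ of depths
$k=0,1,\dots$. We write $P_k$ for the piece of depth $k$ containing $\Delta_k$,
and $I(\Delta)$ for the continuum $\bigcap_k\ovl{\Delta_k}$. The nest
\emph{shrinks} if $I(\Delta)$ is a point. The sectors $p(\Delta_{k+1})$ form a
nest $p\Delta$ with $I(p\Delta)=p(I(\Delta))$, so $\Delta$ shrinks if and only
if $p\Delta$ does.

\begin{definition}[Regular Depth]
Let $E=K'$ or $E=\emptyset$. A depth $T$ is \emph{$E$-regular} for a nest if
the set $P_T\cap E$ equals $P_T\cap p^{-T}(E)$ and contains all critical points
of $p^T$ in $P_T$. Thus $\emptyset$-regular means that $p^T$ is univalent on
$P_T$. A nest is \emph{trapped} if its $K'$-regular depths form an infinite
sequence with bounded gaps. It is \emph{free} if none of
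$\Delta,p\Delta,p^2\Delta,\dots$ is trapped.
\end{definition}

\begin{lemma}[Choice of the Puzzle]
\label{LemPuzzle}
The set $\Sigma$ can be chosen so that it meets $K'$ and every free nest has
infinitely many $\emptyset$-regular depths.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ consist of the forward orbits of the landing points in
Definition~\ref{DefLittle} and of a repelling periodic point in $K'$. Put
$N=\max n_j$. The finitely many critical points of $p^N$ lie in $K$. Choose
$M\ge1$ so that the $\tilde p$-orbits of those outside $K'$ leave $Y$ within $M$
iterations of $p$, and set $\Sigma=p^{-M}(\Sigma_0)$.

A piece $W$ of depth $0$ is not cut by the ray pairs of
Definition~\ref{DefLittle} during $M$ iterations. So if $W$ meets $K'$, then
all critical points of $p^N$ in $W$ belong to $K'$. Moreover, $W$ then lies in
one $U_j$, and a point $z\in W$ is in $K'$ exactly when $p^{n_j}(z)$ is.

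Depth $0$ is $K'$-regular for every nest. Suppose that $T$ is, and let
$W=p^T(P_T)$. If $W$ meets $K'$, then $T+n_j$ is $K'$-regular as well, by the
preceding paragraph and the chain rule. If not, then $P_T$ misses $K'$ and
contains no critical point of $p^T$. Hence a nest which is not trapped has an
\emph{escape depth}: a depth $T$ such that $P_T$ misses $K'$ and $p^T$ is
univalent on $P_T$.

Now let $\Delta$ be free, and let $e(t)$ be an escape depth of $p^t\Delta$.
Given $n$, let $T\ge n$ be the maximum of $t+e(t)$ over $0\le t\le n$, attained
at $t_0$. Then $p^{T-t_0}$ is univalent on $p^{t_0}(P_T)$. For $t\le t_0$, the
piece $p^t(P_T)$ has depth $T-t\ge e(t)$, so it misses $K'$ and contains no
critical value. Thus $p^T$ is univalent on $P_T$.
\end{proof}

We fix this puzzle and assume from now on that $K'$ is locally connected. For
$E=K'$, let $\varphi\colon\C\sm\ovl\D\to\C\sm E$ be a Riemann map fixing
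$\infty$; by Carath\'eodory's theorem, it extends continuously to $\partial\D$.
For $E=\emptyset$, let $\varphi$ be the identity. Write $\chi=\varphi^{-1}$.

\begin{lemma}[Limits of Inverse Branches]
\label{LemMontel}
Let $D$ be a bounded domain not contained in $K$, and let
$g_i\colon D\to\C\sm E$ be branches of $p^{-k_i}$ with $k_i\to\infty$. Then the
maps $\chi\circ g_i$ are uniformly bounded and all their limit functions are
constant. In particular, $\diam\chi(g_i(C))\to0$ for every compact $C\subset D$.
\end{lemma}

\begin{proof}
We have $G\circ g_i=d^{-k_i}G\to0$. This gives the bound. It also shows that a
limit function sends the open set $D\sm K$ into the nowhere dense set
$\chi(J\sm E)\cup\partial\D$, so it is constant.
\end{proof}

\begin{lemma}[Bounded Gaps]
\label{LemGaps}
Let $E=K'$ or $E=\emptyset$. A nest which has $E$-regular depths
$T_0<T_1<\cdots$ with bounded gaps shrinks.
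\end{lemma}

\begin{proof}
Let $H_i$ be the component of $X_{T_i}\sm E$ containing $\Delta_{T_i}$. By
regularity, $p^{T_i}$ is an unbranched covering from $H_i$ onto a component of
$X_0\sm E$. These components are simply connected, since $E$ is empty or a
continuum meeting $\Gamma$. So the covering has an inverse $g_i$. In
particular, the number of sectors of depth $T_i$ in $H_i$ is at most the number
of sectors of depth $0$. The closures of their sides cover $\partial H_i\sm E$.

We claim that the $\chi$-images of these sides have diameters tending to zero.
The lemma follows from this. Indeed, being bounded in number, these images can
be covered by disjoint closed round disks whose diameters tend to zero. What
remains of $\chi(\C\sm E)$ is connected and unbounded and misses
$\partial\chi(H_i)$, so the bounded domain $\chi(H_i)$ lies in one of the
disks. Uniform continuity of $\varphi$ on bounded sets gives $\diam H_i\to0$.

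For the equipotential arcs, the claim is Lemma~\ref{LemMontel}, applied to
simply connected neighborhoods in $\C\sm K$ of the arcs of depth $0$. Suppose
it fails for the tails: along a subsequence, there are sides
$\tau_i=R_i\cap\{G\le d^{-T_i}\}$, on rays $R_i$, with
$\diam\chi(\tau_i)\ge\varepsilon>0$. Let $l=l(i)\le i$ be the least index with
$p^{T_l}(R_i)\subset\Gamma$. A bound on $l$ leaves only finitely many rays.
Each of them lands, and so does its image under $\chi$ \cite[\S17]{M1}; hence
their tails become small. Therefore $l\to\infty$.

Since the gaps are bounded, we may assume that the ray $R=p^{T_{l-1}}(R_i)$
does not depend on $i$. It is not in $\Gamma$, so it does not land at a corner,
and its tail $\tau=R\cap\{G\le1/d\}$ has compact closure in $X_0$. Let $H$ be
the component of $X_0\sm E$ containing $\tau$. The tail $\tau_i$ lies both in
$\ovl{H_{l-1}}$ and in $X_{T_{l-1}}\sm E$, hence in $H_{l-1}$. Thus $g_{l-1}$
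is defined on $H$, and
\[
\tau_i\subset g_{l-1}(\tau).
\]
If $R$ lands outside $E$, then $\ovl\tau\subset H$, and Lemma~\ref{LemMontel}
gives a contradiction.

Otherwise $\chi(\tau)$ lands at a point $\zeta\in\partial\D$ with
$\varphi(\zeta)\in X_0$. Take a disk $V\ni\zeta$, symmetric in the unit circle,
with $\varphi(V\sm\D)\subset X_0$; then $V\sm\ovl\D\subset\chi(H)$. By
regularity, $g_{l-1}(z)$ approaches $E$ when $z\in H$ approaches a point of
$E\cap X_0$. So the modulus of $f_i=\chi\circ g_{l-1}\circ\varphi$ tends to $1$
at $V\cap\partial\D$. By Schwarz reflection, the $f_i$ extend to the domain
$\chi(H)\cup V$. They remain uniformly bounded, and their limit functions are
constant by Lemma~\ref{LemMontel}. As $\chi(\tau)$ is relatively compact in
this domain, $\diam\chi(\tau_i)\le\diam f_i(\chi(\tau))\to0$, again a
contradiction.
\end{proof}

\begin{proposition}[From the Little to the Big Julia Set]
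\label{PropUp}
Let $K'$ be a little Julia set which is a non-degenerate full continuum
containing a repelling periodic point and all critical values of $p$. If $K'$
is locally connected, then so is $K$.
\end{proposition}

\begin{proof}
It suffices to show that every nest shrinks. By K\"onig's lemma, the largest
diameter of a sector of depth $k$ then tends to zero. So the inverse B\"ottcher
map extends continuously to the unit circle, and $K$ is locally connected.
Lemma~\ref{LemGaps} with $E=K'$ takes care of all nests which are not free.

First let $\Delta$ be a free nest such that $I(\Delta)$ contains a corner. The
number of pieces of any one depth which have a given corner in their closure
is at most the number of rays landing there. So only finitely many sequences
$(P_k)$ arise from such nests. After replacing $\Delta$ by a forward image, we
therefore have a $q\ge1$ with $p^q(P_{k+q})=P_k$ for all $k$.
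Lemma~\ref{LemPuzzle} supplies an $\emptyset$-regular depth $T\ge q$. Then $p^q$
is univalent on $P_T$, so the depths $T,T+q,T+2q,\dots$ are all
$\emptyset$-regular, and $\Delta$ shrinks by Lemma~\ref{LemGaps}.

Since the cycles in $\Sigma$ are repelling, there is a union $B\subset\{G<1\}$
of small disjoint topological disks, one around each corner, with the following
properties. There is no critical value in $B\sm\Sigma$; the union $B'$ of the
components of $p^{-1}(B)$ which meet $\Sigma$ lies in $B$; and every orbit
staying in $B'$ ends in $\Sigma$. We know by now that all nests with
$I(\Delta)\cap\Sigma\ne\emptyset$ shrink. By K\"onig's lemma, there is thus an
$m\ge1$ such that the closure of each sector of depth $m$ either misses
$\Sigma$ or lies in $B'$. If it misses $\Sigma$, it is a compact subset of
$X_0$.

Now let $\Delta$ be any free nest. Put $S_t=p^t(\Delta_{m+t})$; this is a sector
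of depth $m$, and $S_{t+1}\subset p(S_t)$. Let $T$ be an $\emptyset$-regular
depth, and let $j\ge T$ be the first time at which $\ovl{S_j}$ misses $\Sigma$.
If there is no such time, the orbit of $p^T(I(\Delta))$ stays in $B'$, so
$I(\Delta)$ is countable and hence a point. Otherwise we find a domain
$D\supset\ovl{S_j}$ and a branch $g$ of $p^{-j}$ on $D$ with
$g(S_j)=\Delta_{m+j}$, as follows.

If $j=T$, take $D=p^T(P_T)$. If $j>T$, then $\ovl{S_j}\subset p(B')\subset B$,
and we take for $D$ the component of $B\sm\Gamma$ containing $\ovl{S_j}$. It is
simply connected, because every component of $\Gamma$ is unbounded. Pull $D$
back along the nest from time $j$ to time $T$. The pull-back at time $t<j$ meets
$S_t\subset B'$, so by induction it lies in $B'\sm\Gamma\subset B\sm\Gamma$,
where there is no critical value. Thus every step is univalent. The last
pull-back lies in $X_0$, hence in $p^T(P_T)$, and the inverse of $p^T|_{P_T}$
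completes the branch $g$.

By Lemma~\ref{LemPuzzle}, $T$ can be taken arbitrarily large, while there are
only finitely many possible pairs $(S_j,D)$. Lemma~\ref{LemMontel} with
$E=\emptyset$ gives $\diam\Delta_{m+j}\to0$ along a subsequence, so $\Delta$
shrinks.
\end{proof}

\section{Fibers of Julia Sets under Surgery}
\label{SecJulia}

The converse is elementary. The following lemma is a version of McMullen's
connectedness principle \cite{Mc}; compare also \cite{DR}.

\begin{lemma}[From the Big to the Little Julia Set]
\label{LemDown}
Let $K'$ be a little Julia set which is a full continuum. Then every arc in $K$
with both ends in $K'$ lies in $K'$. Hence if $K$ is locally connected, so is
$K'$.
\end{lemma}

\begin{proof}
Otherwise a subarc $A$ is a crosscut of $\C\sm K'$. It cuts off a bounded simply
connected domain $D$, which lies in the interior of $K$. An arc does not
separate the plane, so $\partial D\sm A$ is a non-empty open subset of the
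continuum $\partial D$, and thus an uncountable subset of $K'$. Choose a point
$z$ in it whose orbit avoids the ray pairs of Definition~\ref{DefLittle}. The
images of $D$ avoid these ray pairs too, so they visit the same $U_j$ as the
images of $z$. This gives $D\subset K'$, a contradiction. The last assertion
follows because nearby points of a locally connected continuum are joined by
small arcs \cite[\S17]{M1}.
\end{proof}

\begin{theorem}[A Julia Set and its Model]
\label{ThmMain}
Let $p$ be unicritical with connected filled-in Julia set $K$, and let $K'$ be a
little Julia set containing the critical value. Suppose that $\tilde p$ on $K'$
is topologically conjugate to a unicritical polynomial $p_1$ on its connected
filled-in Julia set $K_1$. Then $K$ is locally connected if and only if $K_1$
is. Consequently, $K$ has trivial fibers for some choice of rays if and only if
$K_1$ does, and in that case the standard choice works for both.
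\end{theorem}

\begin{proof}
The set $K'$ is homeomorphic to $K_1$, so it is a non-degenerate continuum. It
is full because, by Alexander duality, fullness is a topological invariant of
plane continua. It contains infinitely many periodic points of $\tilde p$.
These are periodic for $p$, so all but finitely many are repelling. By
Proposition~\ref{PropUp} and Lemma~\ref{LemDown}, $K$ is locally connected if
and only if $K'$ is, that is, if and only if $K_1$ is.
Theorem~\ref{ThmDict} turns this into the statement on fibers.
\end{proof}

\begin{remark}
This is \cite[Theorem~4.3]{S3} in full, including the case of several regions
$U_j$ which is needed for the Branner--Douady maps. The conjugacy was used only
to see that $K'$ is homeomorphic to $K_1$ and contains a repelling periodic
point.
\end{remark}

\begin{corollary}[Simple Renormalization]
A unicritical polynomial with connected Julia set has trivial fibers if and
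only if any one of its simple renormalizations does, and then all of them do.
\end{corollary}

\begin{proof}
We use the same description of a simple renormalization of period $n$ as
\cite{S3}. Its filled-in Julia set consists of the points of $K$ which stay,
under $p^n$, in a closed region around the critical value. This region is
bounded by one periodic ray pair and by $d-1$ preperiodic ones which map onto
it. (See \cite{M3,Ha} and \cite[Section~3.1]{Du}, which are written for $d=2$.)
If the periodic landing point is repelling, Theorem~\ref{ThmMain} applies with
$s=1$ and $n_1=n$. If it is parabolic, then the critical orbits of both
polynomials converge to parabolic cycles. Both Julia sets are then locally
connected \cite{DH1}, and Theorem~\ref{ThmDict} applies.
\end{proof}

\section{Fibers of Multibrot Sets under Tuning}
\label{SecPara}

Let $\M_d$ be the connectedness locus of the family $z^d+c$. Its fibers are
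defined by separation lines made of parameter rays at periodic angles and
curves through hyperbolic components. Let $\N\subset\M_d$ be the set of
parameters which are neither Misiurewicz points nor on the closure of a
hyperbolic component. No separation line meets $\N$. We quote two facts, on
which the treatment in \cite{S3} rests as well.

\begin{enumerate}
\item The fibers partition $\M_d$ into continua, and all points of $\M_d\sm\N$
have trivial fibers \cite{S2}.
\item A tuning map $\Psi$ is a homeomorphism of $\M_d$ onto a set
$\M'\subset\M_d$, with $\Psi^{-1}(\N)=\N$. Every point of $\M_d\sm\M'$ is
separated from $\M'\sm\{b\}$ by a parameter ray pair landing at some parabolic
or Misiurewicz parameter $b$. (See \cite{DH2,Ha,M3} and \cite[Section~3]{Du},
where the case of higher degrees is noted to be the same.)
\end{enumerate}

Given these, no ray pairs need to be transported by $\Psi$.

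\begin{proposition}[Tuning]
The fiber of $c\in\M_d$ is trivial if and only if the fiber of $\Psi(c)$ is.
\end{proposition}

\begin{proof}
A continuum in $\N$ meets no separation line, so it lies in one fiber.
Conversely, a non-trivial fiber is a continuum in $\N$ by the first fact. Hence
a parameter has a non-trivial fiber exactly when it lies on a non-degenerate
continuum in $\N$. By the second fact, such a continuum through $\Psi(c)$ cannot
leave $\M'$, and $\Psi$ matches these continua with those through $c$.
\end{proof}

\end{document}
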